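\documentclass[12pt]{article}
\usepackage[letterpaper,margin=0.85in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\sign}{sign}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Maximal Canards of the Kahan Map\\ without Blow-Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engel, Kuehn, Petrera and Suris showed that the Kahan discretization of a quadratic fast-slow system with a canard point has a maximal canard along a smooth curve of parameters. We give a short proof which needs no blow-up, no invariant manifold theorem and no Melnikov sums. An iteration controlled by Cauchy's estimate yields a parameter value at which an invariant curve passes through the fold. For all other nearby values, orbits can cross this curve in one direction only, so that it separates the attracting from the repelling slow manifold. The leading coefficient of the canard value is read off from a single step of the map.
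\end{abstract}

\section{Introduction}

This paper concerns canards in a time discretization of the planar fast-slow system
\begin{equation}\label{ODE}
\begin{aligned}
x'&=f(x,y,\epsilon), & f&=-y+x^2+\epsilon a_1x-a_2xy,\\
y'&=\epsilon g(x,y,\lambda),\qquad & g&=x-\lambda+a_4x^2+a_5y,
\end{aligned}
\end{equation}
where the $a_i$ are real constants and $\epsilon>0$ and $\lambda$ are small. The origin is a fold, with an attracting slow manifold on its left and a repelling one on its right. An orbit which passes from the first to the second is a \emph{maximal canard} \cite{BCDD,DR}. Krupa and Szmolyan \cite{KS} proved that such orbits occur along a smooth curve $\lambda=\lambda_c(\sqrt\epsilon)$.

Engel, Kuehn, Petrera and Suris \cite{EKPS} obtained the corresponding theorem for the Kahan discretization of \eqref{ODE} with step size $h$. They blow up the fold together with the step size, construct centre manifolds in one chart and connect them by an explicit parabola in another. The splitting of the manifolds is then expressed by Melnikov sums, which are controlled through asymptotics of the Gamma function and compared with the Melnikov integrals of the flow. More recently, Lu \cite{Lu} treated Runge--Kutta methods of order at least two, a class which contains Kahan's method for quadratic vector fields \cite{CMOQ}. By Gaussian transport estimates at the fold, Lu shows that the splitting on the section $x=0$ has a locally unique zero, and determines the displacement of this zero from that of the flow at order $h^2\epsilon^2$.

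We prove the theorem of \cite{EKPS} without computing a splitting. First we find a value of $\lambda$ and a curve through the fold which is invariant up to an exponentially small error. Near the fold, this error is too small to be spoilt even by the crudest Gronwall bound, and iterating a short piece of the curve gives an exactly invariant curve $\Gamma$. When $\lambda$ is changed, the map pushes all of $\Gamma$ to one side, and $\Gamma$ becomes a barrier between the slow manifolds. Cauchy's estimate, scalar recursions and the mean value theorem are the only tools.

These steps have well-known ancestors. The passage from exponentially accurate approximations to true canards is the method of Canalis-Durand, Ramis, Sch\"afke and Sibuya \cite{CRSS} for differential equations. It was developed for difference equations with a small constant step by El-Rabih and Sch\"afke \cite{ER,ERS}; see also Baesens \cite{Ba} on Gevrey series for fast-slow maps. Instead of Gevrey series we use an iteration on shrinking discs in the manner of Neishtadt \cite{Ne}, summed with cut-offs as in Borel's lemma. Adjusting the parameter at each iteration so as to cancel the pole at the fold appears in Br{\o}ns \cite{Br}. The barrier is a discrete form of the argument for rotated vector fields \cite{Du}. Our contribution is to combine these ideas into a short proof, in which no result of the cited papers is assumed.

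Two points in the statement of \cite{EKPS} need care. First, slow manifolds are not unique, and the assertion that they intersect for exactly one $\lambda$ cannot hold for every choice of them. We prove it for a suitable choice. For an arbitrary choice we prove it on the section $x=0$, which is where \cite{EKPS} measures the splitting. Second, the remainder in the expansion of the canard value is given in \cite{EKPS} as $\cO(\epsilon^{3/2}h)$. We obtain $\cO(\epsilon^2)$ uniformly in $h$, which is stronger for each fixed $h$. An explicit example shows that $\cO(\epsilon^{3/2}h)$ cannot hold uniformly as $h\to0$.

In Section~\ref{sec:cont} we collect notation from continuous time. Section~\ref{sec:disc} treats the map, which is introduced in Section~\ref{sec:kahan} and written in adapted coordinates in Section~\ref{sec:coord}. We construct the approximate curve in Section~\ref{sec:approx} and the exact one in Section~\ref{sec:exact}. The barrier argument of Section~\ref{sec:sep} leads to the main result, Theorem~\ref{main}. Section~\ref{sec:other}, on which that theorem does not depend, deals with arbitrary slow manifolds and contains the example. We close with some comments in Section~\ref{sec:concl}.

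\section{Maximal canards at a fold in continuous time}\label{sec:cont}

\subsection{Critical manifold and reduced flow}

Near the origin, the critical manifold $S_0=\{f(x,y,0)=0\}$ is the graph of $\varphi(x)=x^2/(1+a_2x)$. Along it, the fast eigenvalue is
\[
b(x)=f_x(x,\varphi(x),0)=(1+a_2x)\varphi'(x)=2x+\cO(x^2),
\]
so that $S_0$ attracts for $x<0$ and repels for $x>0$. The reduced flow $\varphi'(x)\dot x=g(x,\varphi(x),\lambda)$ is regular at the fold if and only if $\lambda=0$. In that case it reads $\dot x=V(x)$, with
\[
V(x)=\frac{x+a_4x^2+a_5\varphi(x)}{\varphi'(x)}=\frac12+\frac{3a_2+2a_4+2a_5}{4}\,x+\cO(x^2).
\]
We shall also need the first correction to $S_0$,
\begin{equation}\label{phi1}
\varphi_1(x)=\frac{a_1x-V(x)}{1+a_2x}=-\frac12+\frac{4a_1-a_2-2a_4-2a_5}{4}\,x+\cO(x^2).
\end{equation}

\subsection{The canard value}

According to \cite[Theorem 3.1]{KS}, the maximal canard of \eqref{ODE} occurs at $\lambda_c(\sqrt\epsilon)=-C\epsilon+\cO(\epsilon^{3/2})$. We use only the definition of the constant, which by \eqref{phi1} can be written in two ways:
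\begin{equation}\label{C}
C=\tfrac18(4a_1-a_2-2a_4+2a_5)=\tfrac12\varphi_1'(0)-a_5\varphi_1(0).
\end{equation}

\section{Maximal canards at a fold in discrete time}\label{sec:disc}

Throughout, smooth means $C^\infty$. The letter $K$ denotes constants $\ge1$ which may change from line to line. These, and the constants in $\cO$-terms, are independent of $\epsilon$, $h$ and $\lambda$ unless stated otherwise.

\subsection{The Kahan map and its slow manifolds}\label{sec:kahan}

The Kahan discretization of \eqref{ODE} is the map $F:(x,y)\mapsto(\tilde x,\tilde y)$ defined by
\begin{equation}\label{Kahan}
\begin{aligned}
\frac{\tilde x-x}{h}&=-\frac{y+\tilde y}{2}+x\tilde x+\epsilon a_1\frac{x+\tilde x}{2}-a_2\frac{\tilde xy+x\tilde y}{2},\\
\frac{\tilde y-y}{h}&=\epsilon\Big(\frac{x+\tilde x}{2}-\lambda+a_4x\tilde x+a_5\frac{y+\tilde y}{2}\Big).
\end{aligned}
\end{equation}
These equations are linear in $(\tilde x,\tilde y)$. Their solution is
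\begin{equation}\label{explicit}
\tilde x-x=\frac h\Delta\Big[\big(1-\tfrac{h\epsilon}2g_y\big)f+\tfrac{h\epsilon}2f_yg\Big],\qquad
\tilde y-y=\frac{h\epsilon}\Delta\Big[\big(1-\tfrac h2f_x\big)g+\tfrac h2g_xf\Big],
\end{equation}
where $\Delta=(1-\frac h2f_x)(1-\frac{h\epsilon}2g_y)-\frac{h^2\epsilon}4f_yg_x$. In particular, on bounded sets $F$ is $\cO(h)$-close to the identity in $C^1$.

We call a graph over an interval $J$ of the $x$-axis \emph{invariant} if the image of each of its points lies on it again whenever $\tilde x\in J$. For a small $\rho>0$, put
\[
I_a=[-\rho,-\rho/2],\qquad I_r=[\rho/2,\rho],\qquad \cU=[-\rho,\rho]^2.
\]

\begin{definition}\label{def}
An \emph{attracting slow manifold} $S_{a,\epsilon,h}$ is a family of invariant graphs over $I_a$, depending on $\epsilon,h,\lambda$, which are $\cO(\epsilon)$-close to $S_0$ in $C^1$. A \emph{repelling slow manifold} $S_{r,\epsilon,h}$ is such a family over $I_r$. The first is \emph{extended} by following its orbits forwards until they leave $\cU$, the second by following its orbits backwards. There is a \emph{maximal canard} if the two extensions intersect.
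\end{definition}

For $\epsilon=0$, a maximal canard means as usual that the reduced flow passes through the fold.

\subsection{Coordinates along the critical manifold}\label{sec:coord}

Within distance $\cO(\epsilon)$ of $S_0$, the variable $x$ is slow and increases steadily, even at the fold.

\begin{lemma}\label{lem:coord}
The substitution $y=\varphi(x)+\epsilon(\varphi_1(x)+w)$ turns $F$ into
\[
\tilde x=x+h\epsilon P,\qquad \tilde w=w+hQ,
\]
where $P$ and $Q$ are holomorphic in $(x,w,\lambda,\epsilon,h)$ near every point with $\epsilon=0$ and $x,h$ small. We have $P=\frac12$ for $x=w=\lambda=\epsilon=0$, and
\begin{equation}\label{Q0}
Q|_{\epsilon=0}=\frac{b(x)w-\lambda}{1-\frac h2b(x)}.
\end{equation}
\end{lemma}

\begin{proof}
The substitution gives $f=\epsilon\,(V-(1+a_2x)w)$. By \eqref{explicit}, both $\tilde x-x$ and $\tilde y-y$ are therefore divisible by $h\epsilon$. Hence $P$ is holomorphic, and so is
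\[
Q=\frac{\tilde y-y}{h\epsilon}-P\int_0^1(\varphi+\epsilon\varphi_1)'(x+th\epsilon P)\,\rmd t.
\]
At $\epsilon=0$ we have
\[
\Delta=1-\tfrac h2b,\qquad g=\varphi'V-\lambda,\qquad \Delta P=V-(1+a_2x)\big(w+\tfrac h2g\big),\qquad Q=g-\varphi'P.
\]
This gives the value of $P$, and $\Delta Q=(1-\frac h2b)g-\varphi'V+b(w+\frac h2g)=bw-\lambda$.
\end{proof}

\subsection{An almost invariant curve}\label{sec:approx}

\begin{proposition}\label{prop:approx}
There are $r_0,c_0>0$ and smooth real functions $u(x,\epsilon,h)$ and $\Lambda(\epsilon,h)$, vanishing at $\epsilon=0$, such that in terms of $v=w-u$ and $\mu=\lambda-\Lambda$ the map $F$ reads
\begin{equation}\label{map}
\tilde x=x+h\epsilon p,\qquad \tilde v=v+hq.
\end{equation}
Here $p$ and $q$ are smooth for $|x|,|v|,|\mu|\le r_0$ and $0\le\epsilon,h\le r_0$, and satisfy
\begin{equation}\label{pq}
\tfrac14\le p\le1,\qquad q_\mu\le-\tfrac34,\qquad q_v=\beta+\cO(\epsilon),
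\end{equation}
where $\beta=b/(1-\frac h2b)$ has the sign of $x$ and $|x|\le|\beta|\le\frac12$. The defect $E(x)=q|_{v=\mu=0}$ obeys
\begin{equation}\label{defect}
|E|+|E'|\le Ke^{-c_0/\epsilon}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $R\in(0,\frac13]$ so that $P$, $Q$ and $b$ are holomorphic near the closed polydisc of radius $3R$, with $|P-\frac12|\le\frac14$, $|b|\le\frac14$ and $|b(x)/x-2|\le\frac12$ there. We work with pairs $W=(u,\lambda)$ of a holomorphic function of $x$ and a number. Let $\|\cdot\|_r$ be the supremum norm on the disc $|x|<r$, and put $\|W\|_r=\max(\|u\|_r,|\lambda|)$.

\emph{The equation.} The defect of the graph $w=u(x)$ at the parameter $\lambda$ is
\[
E=\frac{\tilde w-u(\tilde x)}h=Q-\epsilon P\int_0^1u'(x+th\epsilon P)\,\rmd t,
\]
with $P,Q$ evaluated at $w=u(x)$. By \eqref{Q0}, $(1-\frac h2b)Q=bw-\lambda-\epsilon Q_1$ with $Q_1$ holomorphic. Thus $(1-\frac h2b)E=LW-\epsilon N(W)$, where
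\[
LW=bu-\lambda,\qquad N(W)=Q_1+\big(1-\tfrac h2b\big)P\int_0^1u'(x+th\epsilon P)\,\rmd t.
\]
The parameter makes up for the zero of $b$: the operator $L$ has the inverse
\[
L^{-1}\xi=\Big(\frac{\xi-\xi(0)}{b},\,-\xi(0)\Big),
\]
and $\|L^{-1}\xi\|_r\le\frac2R\|\xi\|_r$ for $R\le r\le3R$ by the maximum principle. With $T=\epsilon L^{-1}N$, we obtain
\begin{equation}\label{ET}
\big(1-\tfrac h2b\big)E=L(W-TW).
\end{equation}

\emph{The iteration.} Let $R\le r-\delta<r\le3R$ and $\|W\|_r,\|W^*\|_r\le R$. Let $\epsilon,h$ be complex, with $|\epsilon|\le\delta/2$ and $|h|\le R$. For $|x|<r-\delta$, the points $x+th\epsilon P$ lie in the disc of radius $r-\delta/2$. On this disc, Cauchy's estimate gives $|u'|\le2R/\delta$, $|u''|\le8R/\delta^2$ and $|(u-u^*)'|\le2\|W-W^*\|_r/\delta$. So $N$ has a Lipschitz constant $K(1+\delta^{-1}+|\epsilon|\delta^{-2})=\cO(\delta^{-1})$, and
\begin{equation}\label{Lip}
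\|TW-TW^*\|_{r-\delta}\le\frac{K|\epsilon|}\delta\,\|W-W^*\|_r,\qquad \|T0\|_{3R}\le K|\epsilon|.
\end{equation}
With this $K$, put $\sigma=R/(2K)$. Let $W_0=0$ and $W_j=TW_{j-1}$. Given $n\ge1$ and $|\epsilon|\le\sigma/n$, we apply \eqref{Lip} with $\delta=R/n$ and find by induction on $j$ that
\[
\|W_j-W_{j-1}\|_{3R-j\delta}\le2^{-j}R,\qquad \|W_j\|_{3R-j\delta}\le(1-2^{-j})R\qquad(1\le j\le n).
\]
In particular, $W_n-W_{n-1}$ is holomorphic and bounded by $2^{-n}R$ for $|x|<2R$, $|\epsilon|<\sigma/n$, $|h|<R$. It is real for real arguments and vanishes at $\epsilon=0$.

\emph{The sum.} Take a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\sigma/4]$ and to $0$ on $[\sigma/2,\infty)$. For real $\epsilon\ge0$, define
\[
W=(u,\Lambda)=\sum_{n\ge1}\chi(n\epsilon)\,(W_n-W_{n-1}).
\]
Then $\|W\|_{2R}\le R$. For $|x|,|h|\le R/2$, Cauchy's estimate bounds the derivatives of order $k$ of the $n$th term with respect to $(x,\epsilon,h)$ by $\cO(n^k2^{-n})$. Hence $W$ is smooth up to $\epsilon=0$.

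Now let $0<\epsilon\le\sigma/4$ and $n=\lfloor\sigma/(4\epsilon)\rfloor$. The first $n$ cut-offs equal $1$, so $\|W-W_n\|_{2R}\le2^{-n}R$ and $\|W-W_{n-1}\|_{2R}\le2^{1-n}R$. By \eqref{Lip} with $r=2R$ and $\delta=R$,
\[
\|W-TW\|_R\le\|W-W_n\|_R+\|TW_{n-1}-TW\|_R\le2^{1-n}R.
\]
With \eqref{ET} and Cauchy's estimate, this gives \eqref{defect} for $|x|\le R/2$, with $c_0=\frac\sigma4\ln2$. Finally, $p=P$ and $q=Q-\epsilon P\int_0^1u'(x+th\epsilon P)\,\rmd t$, evaluated at $w=u+v$ and $\lambda=\Lambda+\mu$. For small $r_0$, the remaining claims follow from \eqref{Q0} and the choice of $R$.
\end{proof}

\subsection{An invariant curve through the fold}\label{sec:exact}

From here on all variables are real, and $\epsilon,h>0$ are small. We shall build invariant graphs by iterating a short invariant piece, for \eqref{map} and for two modifications of it. The properties that we use are
\begin{equation}\label{hyp}
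\tfrac14\le p\le1,\quad |p_x|,|p_v|,|q_{xv}|\le K,\quad |q_v-\beta|\le K\epsilon,\quad\text{and}\quad |q|+|q_x|\le\eta\le1\ \text{ on }v=0.
\end{equation}
By the mean value theorem in $v$, a point with $|v|\le r_0$ and a tangent direction of slope $m=\rmd v/\rmd x$ with $|m|\le2$ are mapped according to
\begin{equation}\label{step}
\begin{aligned}
\tilde v&=\big(1+h\beta+\cO(h\epsilon)\big)v+\cO(h\eta),\\
\tilde m&=\frac{(1+hq_v)m+hq_x}{1+h\epsilon(p_x+p_vm)}=\big(1+h\beta+\cO(h\epsilon)\big)m+\cO\big(h(|v|+\eta)\big),
\end{aligned}
\end{equation}
with constants depending only on $K$.

Consider a smooth invariant graph over an interval longer than $h\epsilon$, on which $|x|,|v|\le r_0/2$ and $|m|\le1$. Along it $\rmd\tilde x/\rmd x>0$. Its image is therefore a smooth graph which overlaps it, agrees with it on the overlap, and reaches at least $h\epsilon/4$ further to the right. We add the image to the graph and repeat. In this way \emph{the graph continues as a smooth invariant graph for as long as these bounds persist}, and the bounds can be checked by applying \eqref{step} along orbits from the initial piece. The continuation is locally given by a fixed iterate of the map, so it inherits smooth dependence on parameters. Since the map is $\cO(h)$-close to the identity in $C^1$, we can equally continue to the left with its inverse, solving \eqref{step} for $v$ and $m$.

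\begin{proposition}\label{prop:Gamma}
There is $\rho>0$ such that, for $\mu=0$ and all small $\epsilon,h>0$, the map \eqref{map} has a smooth invariant graph $\Gamma=\{v=\gamma(x)\}$ over $[-2\rho,2\rho]$ with $|\gamma|+|\gamma'|\le e^{-c_0/(2\epsilon)}$.
\end{proposition}

\begin{proof}
Let $\rho\le r_0/8$. Take a smooth function $\theta:\mathbb R\to[0,1]$ which equals $1$ on $[-2\rho,2\rho]$ and is positive exactly on $(-3\rho,3\rho)$, and replace $q$ by $q-(1-\theta)E$. This leaves the map unchanged for $|x|\le2\rho$ and makes the segment $v=0$ over $[-4\rho,-3\rho]$ invariant. Conditions \eqref{hyp} hold with $K$ independent of $\rho$ and with $\eta=K_\rho e^{-c_0/\epsilon}$, where $K_\rho$ depends on $\rho$.

We continue the segment to the right. By \eqref{step}, each step multiplies $|v|+|m|+\eta$ by at most $1+K_1h$, with $K_1$ independent of $\rho$. At most $21\rho/(h\epsilon)$ steps are needed to pass $x=2\rho$, and during these
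\[
|v|+|m|\le K_\rho\,e^{(21K_1\rho-c_0)/\epsilon}.
\]
It remains to fix $\rho$ with $21K_1\rho<c_0/2$.
\end{proof}

We now keep $\rho$ and $\theta$ fixed, with $\rho$ so small that $|\varphi|\le\rho/2$ on $[-\rho,\rho]$, and allow constants to depend on them. Put $\kappa=\rho/4$. Since $|x|\le|\beta|\le\frac12$, any multiplier $A=1+h\beta+\cO(h\epsilon)$ satisfies, for small $\epsilon$ and $h$,
\begin{equation}\label{contr}
1-h\le A\le1-\kappa h\quad\text{if }x\le-\rho/3,\qquad 1-h\le A^{-1}\le1-\kappa h\quad\text{if }x\ge\rho/3.
\end{equation}

\subsection{Separation of the slow manifolds by the invariant curve}\label{sec:sep}

In the original coordinates, $\Gamma$ is the graph of
\begin{equation}\label{psi}
\psi=\varphi+\epsilon(\varphi_1+u+\gamma)=\varphi+\epsilon\varphi_1+\cO(\epsilon^2)\quad\text{in }C^1.
\end{equation}
We keep this curve fixed while $\mu$ varies, and measure the height above it by
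\[
d=\frac{y-\psi(x)}\epsilon=v-\gamma(x).
\]

\begin{lemma}\label{lem:barrier}
For $|x|\le\frac32\rho$, $|y|\le1$, $|\mu|\le r_0$ and small $\epsilon,h>0$, one step of $F$ gives
\begin{equation}\label{barrier}
\tilde d=Ad-hB\mu\qquad\text{with }A,B\ge\tfrac12.
\end{equation}
If $|v|\le r_0$, then $A=1+h\beta+\cO(h\epsilon)$.
\end{lemma}

\begin{proof}
For small $h$ we have $|\tilde x|\le2\rho$, so $\tilde d$ is a well-defined function of $(x,d,\mu)$. It vanishes at $d=\mu=0$ because $\Gamma$ is invariant. We apply the mean value theorem first in $\mu$, at $d=0$, and then in $d$. At $d=0$, \eqref{pq} gives $\partial_\mu\tilde d=h(q_\mu-\epsilon\gamma'(\tilde x)p_\mu)\le-h/2$. Moreover, $\partial_d\tilde d=\partial_y\tilde y-\psi'(\tilde x)\partial_y\tilde x=1+\cO(h)$. For $|v|\le r_0$, this last derivative equals $1+h(q_v-\epsilon\gamma'(\tilde x)p_v)$.
\end{proof}

\begin{proposition}\label{prop:slow}
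For small $|\mu|$ and small $\epsilon,h>0$, there are slow manifolds, smooth in $x$ and in the parameters, such that
\[
\sign d=-\sign\mu\ \text{ on }S_{a,\epsilon,h},\qquad \sign d=\sign\mu\ \text{ on }S_{r,\epsilon,h}.
\]
\end{proposition}

\begin{proof}
Replace $\mu$ by $\theta(2x)\mu$ in \eqref{map}. This leaves the map unchanged for $|x|\le\rho$, and the two end pieces of $\Gamma$ over $\frac32\rho\le|x|\le2\rho$ are invariant for the new map. Conditions \eqref{hyp} hold with $\eta=K|\mu|+e^{-c_0/(2\epsilon)}$, which also bounds $|\gamma|+|\gamma'|$. For $x\le-\rho/3$, \eqref{step} and \eqref{contr} give
\[
|\tilde v|\le(1-\kappa h)|v|+Kh\eta,\qquad |\tilde m|\le(1-\kappa h)|m|+Kh(|v|+\eta).
\]
Along orbits from the left end piece, first $v$ and then $m$ therefore remain $\cO(\eta)$. For small $\eta$, this piece thus continues over $I_a$, where it defines $S_{a,\epsilon,h}$. In the same way the right end piece continues backwards over $I_r$ and defines $S_{r,\epsilon,h}$.

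On orbits from the left, $d=0$ up to and including the first point with $x>-\frac32\rho$. From the next step on, $d$ has the sign of $-\mu$, by \eqref{barrier} with $\theta(2x)\mu$ in place of $\mu$. On backward orbits from the right, $d=0$ while $x\ge\frac32\rho$, and afterwards $d=(\tilde d+hB\theta(2x)\mu)/A$ has the sign of $\mu$.
\end{proof}

The theorem of \cite{EKPS} now follows.

\begin{theorem}\label{main}
For the Kahan map \eqref{Kahan}, there are $\rho,\lambda_0,\epsilon_0,h_0>0$, slow manifolds $S_{a,\epsilon,h}$ and $S_{r,\epsilon,h}$, and a function $\lambda_c^h(\sqrt\epsilon)$, smooth in $(\epsilon,h)\in[0,\epsilon_0]\times[0,h_0]$, with the following properties for $\epsilon\in[0,\epsilon_0]$, $h\in(0,h_0]$ and $|\lambda|\le\lambda_0$.
\begin{enumerate}
\item There is a maximal canard if and only if $\lambda=\lambda_c^h(\sqrt\epsilon)$. In that case, for $\epsilon>0$, the extensions of $S_{a,\epsilon,h}$ and $S_{r,\epsilon,h}$ coincide.
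\item With $C$ as in \eqref{C}, we have, uniformly in $h$,
\[
\lambda_c^h(\sqrt\epsilon)=-C\epsilon+\cO(\epsilon^2),\qquad \lambda_c^h(\sqrt\epsilon)-\lambda_c^0(\sqrt\epsilon)=\cO(\epsilon^2h).
\]
In particular, $\lambda_c^h(\sqrt\epsilon)=-C\epsilon+\cO(\epsilon^{3/2}h)$ for every fixed $h$, with a constant independent of $h$ in the range $\epsilon\le h^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\lambda_c^h(\sqrt\epsilon)=\Lambda(\epsilon,h)$ and take the slow manifolds of Proposition~\ref{prop:slow}. Since $\Lambda(0,h)=0$, the case $\epsilon=0$ is contained in Section~\ref{sec:cont}. Let $\epsilon>0$.

If $\mu=0$, both manifolds lie on $\Gamma$, along which $x$ advances by steps between $h\epsilon/4$ and $h\epsilon$. Both extensions are then equal to $\Gamma\cap\cU$. If $\mu\ne0$, then \eqref{barrier} gives
\[
\mu\tilde d=A\,\mu d-hB\mu^2.
\]
Hence, in $\cU$, the inequality $\mu d<0$ persists forwards and the inequality $\mu d>0$ persists backwards. The two extensions lie strictly on opposite sides of $\Gamma$, which proves the first claim.

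For the second, let $\mu=0$ and make one step on $\Gamma$ from $x=0$. Here $w$ and $\lambda$ are $\cO(\epsilon)$, so $\tilde x=h\epsilon p$ with $p=\frac12+\cO(\epsilon)$ by Lemma~\ref{lem:coord}. By \eqref{psi}, both $y$ and $\tilde y$ equal $\epsilon\varphi_1(0)+\cO(\epsilon^2)$, and
\[
\frac{\tilde y-y}{h\epsilon}=p\,\frac{\psi(\tilde x)-\psi(0)}{\tilde x}=\frac{\tilde x}2+\frac\epsilon2\varphi_1'(0)+\cO(\epsilon^2).
\]
By the second equation of \eqref{Kahan}, the same quantity equals $\frac12\tilde x-\Lambda+\epsilon a_5\varphi_1(0)+\cO(\epsilon^2)$. Comparing the two and using \eqref{C}, we get $\Lambda=-C\epsilon+\cO(\epsilon^2)$. By Taylor's formula, $(\Lambda+C\epsilon)/\epsilon^2$ is then smooth in $(\epsilon,h)$, and hence Lipschitz in $h$. This gives the other estimate.
\end{proof}

\subsection{Other slow manifolds and an example}\label{sec:other}

The proof of Proposition~\ref{prop:Gamma} works equally for any $|\mu|\le e^{-c_0/\epsilon}$, since the defect then still satisfies \eqref{defect}. Slow manifolds can therefore be chosen so as to coincide for a whole interval of $\lambda$. This is why Theorem~\ref{main} has to include a choice. We now show how little the choice matters, assuming only the regularity that is familiar from Fenichel theory \cite{Fe,NS}. For the existence and uniqueness of the zero in the second part, compare \cite{Lu}.

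\begin{proposition}\label{prop:other}
Let $h\in(0,h_0]$, and take any attracting and repelling slow manifolds which are graphs of $C^k$ functions of $(x,\lambda,\epsilon)$ up to $\epsilon=0$, where $3\le k\le\infty$. After decreasing $\lambda_0$ and $\epsilon_0$, in dependence only on the $C^3$ norms of these functions, the following holds with $c=\kappa\rho/6$ and $\mu=\lambda-\lambda_c^h(\sqrt\epsilon)$.
\begin{enumerate}
\item The extensions are disjoint unless $|\mu|\le e^{-c/\epsilon}$.
\item For $|\mu|\le\epsilon^3$, both manifolds continue as graphs up to $x=0$, and they meet there for exactly one value $\mu=\mu^*(\epsilon)$. The function $\mu^*$ is of class $C^{k-1}$ on $[0,\epsilon_0]$, and $|\mu^*|\le e^{-c/\epsilon}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write the manifolds as $v=s_a(x)$ and $v=s_r(x)$. These functions are $C^{k-1}$ up to $\epsilon=0$, where invariance forces $Q=0$, that is, $s_{a,r}=\mu/b$. So we may assume that $|v|\le r_0/2$ and $|m|\le1$ on both graphs.

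(1) The orbit of an intersection point runs along the whole graph over $I_a$ and later along the whole graph over $I_r$, staying in $\cU$. Each of these runs takes $n\ge\rho/(3h\epsilon)$ steps. Iterating \eqref{barrier} and using \eqref{contr}, we find at the end of the first run
\begin{equation}\label{run}
d=\cO(e^{-2c/\epsilon})-\Sigma\mu,\qquad \Sigma\ge\frac h2\sum_{j=1}^{n}(1-h)^j\ge\frac14.
\end{equation}
Iterating backwards, we find $d=\cO(e^{-2c/\epsilon})+\Sigma'\mu$ with $\Sigma'\ge\frac14$ at the start of the second run. For $|\mu|>e^{-c/\epsilon}$, the quantity $\mu d$ would thus pass from negative to positive values, which \eqref{barrier} forbids.

(2) We consider $s=s_a$; for $s_r$ the recursions are read backwards. Now \eqref{step} holds with $\eta=\cO(\epsilon^3)$, so the contraction over $I_a$ gives $v,m=\cO(\epsilon^3)$ at the end of the run. In the remaining $\cO(1/(h\epsilon))$ steps up to $x=0$, the multipliers are at most $1+\cO(h\epsilon)$, and their products are bounded. Hence $v=\cO(\epsilon^2)$ and $m=\cO(\epsilon)$, and the graph continues to $x=0$. Differentiating the invariance equation
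\begin{equation}\label{inv}
s(x+h\epsilon p)=s(x)+hq
\end{equation}
with respect to $\mu$ gives $s_\mu(\tilde x)=As_\mu(x)-hB$, where
\[
A=1+h\big(q_v-\epsilon s'(\tilde x)p_v\big),\qquad B=-q_\mu+\epsilon s'(\tilde x)p_\mu\ge\tfrac12.
\]
Summing as in \eqref{run}, we get $\partial_\mu s_a(0)\le-\frac15$, and likewise $\partial_\mu s_r(0)\ge\frac15$. For $\mu=0$, \eqref{barrier} shows that $s_a(0)$ and $s_r(0)$ are both $\gamma(0)+\cO(e^{-2c/\epsilon})$. Thus $s_r(0)-s_a(0)$ has exactly one zero $\mu^*=\cO(e^{-2c/\epsilon})$, which is $C^k$ for $\epsilon>0$ by the implicit function theorem.

It remains to consider $\epsilon\to0$. Arrange the derivatives $\partial^\alpha s$ with respect to $(x,\mu,\epsilon)$, $1\le|\alpha|\le k$, by increasing order and, within one order, by decreasing number of $x$-derivatives. The first of them, $s'$, is bounded. For each later one, \eqref{inv} and the chain rule give
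\[
(\partial^\alpha s)(\tilde x)=\big(1+h\beta+\cO(h\epsilon)\big)\partial^\alpha s(x)+hZ_\alpha,
\]
where $Z_\alpha$ is a polynomial with bounded coefficients in the earlier derivatives at $x$ and $\tilde x$. Over $I_a$, all these derivatives are bounded by powers of $1/\epsilon$ by assumption. By induction and summation over $\cO(1/(h\epsilon))$ steps, the same is true up to $x=0$. By implicit differentiation, it is also true for the derivatives of $\mu^*$ up to order $k$. Now apply the inequality
\[
|\xi'(\epsilon)|\le\frac2t\max_{[\epsilon-t,\epsilon]}|\xi|+t\max_{[\epsilon-t,\epsilon]}|\xi''|,
\]
with $t$ a high power of $\epsilon$, to $\xi=\mu^*,(\mu^*)',\dots$ in turn. Every derivative of order less than $k$ tends to zero faster than any power of $\epsilon$, so $\mu^*(0)=0$ defines a $C^{k-1}$ extension.
\end{proof}

\noindent{\bf Example.} Let $a_1=a_5=1$, $a_2=0$ and $a_4=-1$, so that $C=1$, and put $\nu=(1+\epsilon)/2$. Two points with $\tilde x=x+h\epsilon\nu$ on the parabola
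\[
y=x^2+\epsilon x-\epsilon\nu-\tfrac12(h\epsilon\nu)^2
\]
satisfy $\frac12(y+\tilde y)=x\tilde x+\frac\epsilon2(x+\tilde x)-\epsilon\nu$, which is the first equation of \eqref{Kahan}. The second becomes $\nu(x+\tilde x+\epsilon)=\nu(x+\tilde x)-\lambda-\epsilon\nu$. So the parabola is invariant for $\lambda=-\epsilon-\epsilon^2$, whatever the step size. On it $v=\cO(\epsilon)$, and the argument for Proposition~\ref{prop:other}(1) applies to its orbits. It gives
\[
\lambda_c^h(\sqrt\epsilon)=-\epsilon-\epsilon^2+\cO(e^{-c/\epsilon}).
\]
By Proposition~\ref{prop:other}, other choices of slow manifolds lead to the same expansion. The remainder $\cO(\epsilon^2)$ in Theorem~\ref{main} is therefore optimal, and a bound $K\epsilon^{3/2}h$ cannot hold with $K$ independent of $h$ as $h\to0$.

\section{Conclusion}\label{sec:concl}

The proof rests on the expression $b(x)w-\lambda$ in \eqref{Q0}. As an operator on pairs $(w,\lambda)$ it is invertible although $b$ vanishes at the fold, and this produces the canard. It is also monotone in $\lambda$, and this makes the canard value unique. Analyticity is used once, to obtain a defect small enough to survive the repelling branch.

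The particular form of Kahan's scheme enters only in Lemma~\ref{lem:coord} and in the single step which determines $C$. The invariant measure and the formal integral studied in \cite{EKPS} are not needed, in agreement with the results of \cite{Lu} for other Runge--Kutta methods. They remain of interest for the orbits away from the maximal canard, which we have not tried to describe.

\begin{thebibliography}{99}

\bibitem{Ba} C.~Baesens. Gevrey series and dynamic bifurcations for analytic slow-fast mappings. \emph{Nonlinearity} 8, 1995.

\bibitem{BCDD} E.~Beno\^{\i}t, J.-L.~Callot, F.~Diener and M.~Diener. Chasse au canard. \emph{Collect. Math.} 31--32, 1981.

\bibitem{Br} M.~Br{\o}ns. An iterative method for the canard explosion in general planar systems. arXiv:1209.1109, 2012.

\bibitem{CRSS} M.~Canalis-Durand, J.-P.~Ramis, R.~Sch\"afke and Y.~Sibuya. Gevrey solutions of singularly perturbed differential equations. \emph{J. Reine Angew. Math.} 518, 2000.

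\bibitem{CMOQ} E.~Celledoni, R.~I.~McLachlan, B.~Owren and G.~R.~W.~Quispel. Geometric properties of Kahan's method. \emph{J. Phys. A} 46, 2013.

\bibitem{Du} G.~F.~D.~Duff. Limit-cycles and rotated vector fields. \emph{Ann. of Math.} 57, 1953.

\bibitem{DR} F.~Dumortier and R.~Roussarie. Canard cycles and center manifolds. \emph{Mem. Amer. Math. Soc.} 121, 1996.

\bibitem{ER} A.~El-Rabih. Canards solutions of difference equations with small step size. \emph{J. Difference Equ. Appl.} 9, 2003.

\bibitem{ERS} A.~El-Rabih and R.~Sch\"afke. Overstable analytic solutions for non-linear systems of difference equations with small step size containing an additional parameter. \emph{J. Difference Equ. Appl.} 11, 2005.

\bibitem{EKPS} M.~Engel, C.~Kuehn, M.~Petrera and Yu.~Suris. Discretized fast-slow systems with canards in two dimensions. \emph{J. Nonlinear Sci.} 32:19, 2022. arXiv:1907.06574.

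\bibitem{Fe} N.~Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations} 31, 1979.

\bibitem{KS} M.~Krupa and P.~Szmolyan. Extending geometric singular perturbation theory to nonhyperbolic points---fold and canard points in two dimensions. \emph{SIAM J. Math. Anal.} 33, 2001.

\bibitem{Lu} H.~Lu. Local maximal-canard threshold shifts under Runge--Kutta discretization: an observable-specific order condition. arXiv:2608.04304, 2026.

\bibitem{Ne} A.~I.~Neishtadt. The separation of motions in systems with rapidly rotating phase. \emph{J. Appl. Math. Mech.} 48, 1984.

\bibitem{NS} K.~Nipp and D.~Stoffer. \emph{Invariant Manifolds in Discrete and Continuous Dynamical Systems}. EMS Tracts in Mathematics 21, 2013.

\end{thebibliography}

\end{document}
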